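\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\xb}{\mathbf{x}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Computing the canonical trace of Hibi rings by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Herzog, Mohammadi and Page showed that the trace of the canonical module of a Hibi ring contains a power of the maximal ideal exactly when the components of the poset are pure, and that it then equals an explicit power. We give a short, direct proof. A one-line formula, which truncates an order-reversing function, replaces the theory of Segre products.

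\section{Introduction}

Let $R$ be a standard graded Cohen-Macaulay algebra over a field $K$, with graded maximal ideal $\mm$ and canonical module $\omega_R$. The images of all homomorphisms $\omega_R\to R$ generate an ideal $\tr(\omega_R)$, the trace of $\omega_R$. By \cite[Lemma 2.1]{HHS}, the localization of $R$ at a prime $\pp$ is Gorenstein precisely when $\pp\not\supset\tr(\omega_R)$. So $R$ is Gorenstein on the punctured spectrum precisely when the trace contains a power of $\mm$.

\smallskip

\noindent{\bf 1.1. Hibi rings.} Hibi \cite{Hibi} attached a toric ring $R=K[P]$ to every finite poset $P$, and proved that it is Gorenstein exactly when $P$ is pure. Herzog, Hibi and Stamate \cite{HHS} determined when $\tr(\omega_R)\supset\mm$. Both results are contained in the theorem of Herzog, Mohammadi and Page \cite[Theorem 3.4]{HMP}: the trace contains a power of $\mm$ if and only if all connected components of $P$ are pure, and then it equals $\mm^N$, where $N$ is the largest difference between the ranks of two components. We reprove this as Theorem~\ref{main}.

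Most of the work in \cite{HMP} goes into the equality $\tr(\omega_R)=\mm^N$. There $R$ is written as a Segre product, whose factors are Gorenstein by Hibi's criterion. Its canonical module comes from the local cohomology computations of Goto and Watanabe \cite{GW}. Its anti-canonical module comes from a theorem of Ene, Herzog and Stamate \cite{EHS} on duals of modules over Segre products of toric rings. The two modules are then multiplied degree by degree \cite[Theorems 2.4 and 2.5]{HMP}, which extends \cite[Theorem 4.15]{HHS}.

Later, Miyazaki and Page \cite[Theorem 4.5]{MP} found the radical of $\tr(\omega_R)$ for every poset, and Rose \cite[Section 3]{Rose} gave a simpler description of it in terms of graded subposets. These descriptions recover the criterion for the punctured spectrum. As they concern the radical, they do not give the equality with $\mm^N$.

\smallskip

\noindent{\bf 1.2. Truncation.} The only outside result in our proof is the description of the canonical module of a normal semigroup ring, which the earlier proofs need as well. It shows that a monomial with exponent $f$ lies in the trace exactly when some function $g$ satisfies two inequalities on each edge of the Hasse diagram; see Lemma~\ref{criterion}. When the components are pure we write $g$ down: on each component it is the corank function plus $f$ truncated at a constant. No Segre product appears, and Hibi's criterion becomes a consequence (Corollary~\ref{gorenstein}). The same formula shows that these rings are level (Corollary~\ref{level}).

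The contribution of this note is that formula, \eqref{truncation} below. The other steps are short versions of known arguments. Lemma~\ref{criterion} repackages the monomial bases of $\omega_R$ and $\omega_R^{-1}$ recorded in \cite[Section 3]{HMP} and \cite[Section 2]{MP}. Our proof of purity uses gradings of $P\cup\{\infty\}$ and $P\cup\{-\infty\}$, as does the remark closing \cite[Section 3]{Rose}. Rose obtains them from his description of the non-Gorenstein locus and then refers to \cite[Lemma 5.2]{HHS}; we read them off from two monomials and subtract them.

\section{The trace of the canonical module for Hibi rings}

In this section we fix notation and decide which monomials belong to the trace.

Let $P$ be a nonempty finite poset. A chain with $s+1$ elements has \textbf{length} $s$. The \textbf{rank} of $P$ is the largest length of a chain, and $P$ is \textbf{pure} if every maximal chain has that length. Let $\hat P=P\cup\{-\infty,\infty\}$, with $-\infty$ below and $\infty$ above all of $P$. An \textbf{edge} of $\hat P$ is a cover relation $u\lessdot v$, that is, a pair $u<v$ with nothing strictly between.

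Let $L$ be the group of functions $f\colon\hat P\to\ZZ$ with $f(\infty)=0$. For $f\in L$ put
\[
\xb^f=t^{f(-\infty)}\prod_{v\in P}x_v^{f(v)},\qquad \deg\xb^f=f(-\infty),\qquad
\partial f(u\lessdot v)=f(u)-f(v).
\]
An inequality such as $\partial f\geq0$ is meant to hold on every edge.

The \textbf{Hibi ring} $R=K[P]$ is generated over $K$ by the monomials $tx_I=t\prod_{v\in I}x_v$, where $I$ runs over the downward closed subsets of $P$. The exponent $f$ of each generator satisfies $\partial f\geq0$. Conversely, if $\partial f\geq 0$, then $\xb^f=\prod_{k=1}^{f(-\infty)}tx_{I_k}$ with $I_k=\{v\in P: f(v)\geq k\}$. Hence
\begin{equation}\label{ring}
R=\bigoplus_{\partial f\geq0}K\xb^f,
\end{equation}
and $\mm^\ell$ is spanned by the monomials of $R$ of degree at least $\ell$. Here $\mm^0=R$.

We use the following classical result of Hochster, Danilov and Stanley.

\begin{Proposition}[{\cite[Theorem 6.3.5]{BH}}]\label{DS}
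Let $\sigma\subset\RR^n$ be a pointed rational polyhedral cone. Then $K[\sigma\cap\ZZ^n]$ is Cohen-Macaulay, and the monomials with exponent in the relative interior of $\sigma$ span its canonical module.
\end{Proposition}

The real cone $\partial f\geq0$ is pointed. Its interior is given by $\partial f>0$, because these strict inequalities have the solution $f(v)=|\{w\in\hat P: w>v\}|$. Thus
\begin{equation}\label{canonical}
\omega_R=\bigoplus_{\partial g\geq1}K\xb^g.
\end{equation}

\begin{Lemma}\label{criterion}
The ideal $\tr(\omega_R)$ is spanned by monomials, and it contains $\xb^f$ if and only if some $g\in L$ satisfies
\begin{equation}\tag{$*$}\label{star}
1\leq\partial g\leq1+\partial f.
\end{equation}
\end{Lemma}

\begin{proof}
Since $\omega_R$ is a nonzero ideal of a domain, every homomorphism $\omega_R\to R$ is multiplication by a fraction $q$ with $q\omega_R\subset R$. By \eqref{ring} and \eqref{canonical}, such a $q$ is a Laurent polynomial, and each of its terms also multiplies $\omega_R$ into $R$. So the trace is spanned by the monomials $\xb^f$ for which there is some $g$ with $\partial g\geq1$ and $\xb^{f-g}\omega_R\subset R$. The last inclusion says that
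\[
\partial g\leq\partial h+\partial f\quad\text{for all $h\in L$ with $\partial h\geq1$.}
\]
It remains to find, for each edge $u\lessdot v$, such an $h$ with $h(u)-h(v)=1$. Choose a linear extension of $\hat P$ that begins with the elements $w<v$ other than $u$, followed by $u$ and then $v$. This is possible because $v$ covers $u$. Let $h(w)$ be the number of elements listed after $w$.
\end{proof}

\section{The case of pure components}

We can now prove the theorem of Herzog, Mohammadi and Page.

\begin{Theorem}\label{main}
Let $P_1,\dots,P_m$ be the connected components of $P$, let $R=K[P]$, and put $N=\max_{i,j}(\rank P_i-\rank P_j)$. The following conditions are equivalent:
\begin{enumerate}
\item[{\em (1)}] every $P_i$ is pure;
\item[{\em (2)}] $\tr(\omega_R)=\mm^N$;
\item[{\em (3)}] $\tr(\omega_R)\supset\mm^\ell$ for some $\ell\geq0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
$(1)\Rightarrow(2)$. The subposets $\hat P_i=P_i\cup\{-\infty,\infty\}$ meet only in $\pm\infty$, and their edges partition those of $\hat P$. As $\hat P_i$ is pure, all its saturated chains from a given $v$ to $\infty$ have the same length $\rho_i(v)$, and $\partial\rho_i=1$ on its edges. Put $r_i=\rho_i(-\infty)=\rank P_i+2$ and $r=\max_i r_i$. Let $\xb^f\in R$ have degree $d$. By Lemma~\ref{criterion}, we must show that \eqref{star} has a solution if and only if $d\geq N$.

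If $g$ is a solution, then summing \eqref{star} along a maximal chain of $\hat P_i$ gives $r_i\leq g(-\infty)\leq r_i+d$. This holds for all $i$, so $d\geq N$.

If $d\geq N$, define
\begin{equation}\label{truncation}
g(v)=\rho_i(v)+\min\{f(v),\,r-r_i\}\qquad\text{for }v\in\hat P_i.
\end{equation}
Since $0\leq r-r_i\leq d$, every $i$ gives the same values $g(\infty)=0$ and $g(-\infty)=r$, so $g\in L$ is well defined. It satisfies \eqref{star}, because $\partial\rho_i=1$ and
\[
0\leq\min\{a,c\}-\min\{b,c\}\leq a-b\qquad\text{whenever }a\geq b.
\]

$(2)\Rightarrow(3)$. Take $\ell=N$.

$(3)\Rightarrow(1)$. The trace contains $t^\ell$ and $(tx_P)^\ell$, whose exponents are constant on $P\cup\{\infty\}$ and on $P\cup\{-\infty\}$ respectively. So Lemma~\ref{criterion} gives $g,h\in L$ with $\partial g=1$ on the edges in $P\cup\{\infty\}$ and $\partial h=1$ on the edges in $P\cup\{-\infty\}$. Then $\partial(g-h)=0$ on the edges in $P$, so $g-h$ has a constant value $k_i$ on the connected poset $P_i$. If a maximal chain of $P_i$ has length $s$ and least element $u$, then
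\[
s+1=g(u)=k_i+h(u)=k_i+h(-\infty)-1.
\]
Thus $s$ depends only on $i$, and $P_i$ is pure.
\end{proof}

In \cite{HMP}, condition (1) is also phrased as saying that every $K[P_i]$ is Gorenstein. The two forms agree by Hibi's criterion, which now follows.

\begin{Corollary}[\cite{Hibi}]\label{gorenstein}
The ring $R=K[P]$ is Gorenstein if and only if $P$ is pure.
\end{Corollary}

\begin{proof}
The poset $P$ is pure exactly when its components are pure and $N=0$. By Theorem~\ref{main}, this means that $\tr(\omega_R)=R$, which certainly holds if $\omega_R\cong R$. Conversely, if $1\in\tr(\omega_R)$, then Lemma~\ref{criterion} gives $g$ with $\partial g=1$, and $\omega_R=\xb^gR$ by \eqref{ring} and \eqref{canonical}.
\end{proof}

The next statement is deduced in \cite{HMP} from a theorem of Miyazaki \cite{Miyazaki}. Truncation proves it directly.

\begin{Corollary}[{\cite[Corollary 3.6]{HMP}}]\label{level}
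Under the conditions of Theorem~\ref{main}, the module $\omega_R$ is generated in a single degree, so $R$ is level.
\end{Corollary}

\begin{proof}
Keep the notation $\rho_i,r_i,r$, and let $\xb^h\in\omega_R$. Summing $\partial h\geq1$ along a longest chain gives $h(-\infty)\geq r$. As in \eqref{truncation}, the functions $\rho_i+\min\{h-\rho_i,\,r-r_i\}$ therefore glue to some $g\in L$ with $g(-\infty)=r$ and $1\leq\partial g\leq\partial h$. Hence $\xb^h\in\xb^gR$, where $\xb^g\in\omega_R$ has degree $r$.
\end{proof}

We close with two examples, one for each direction of Theorem~\ref{main}.

\begin{Example}
Let $P$ consist of a chain $a<b<c$ and an isolated element $p$. Then $r=r_1=4$, $r_2=2$ and $N=2$. For $\xb^f=t^3x_a^2x_bx_p^3$, formula \eqref{truncation} gives $g=\rho_1$ on the chain and $g(p)=1+\min\{3,2\}=3$. This yields the factorization
\[
t^3x_a^2x_bx_p^3=\bigl(t^4x_a^3x_b^2x_cx_p^3\bigr)\cdot\bigl(tx_ax_bx_c\bigr)^{-1},
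\]
in which the first factor lies in $\omega_R$ and the second multiplies $\omega_R$ into $R$.
\end{Example}

\begin{Example}
Both monomials are needed in the proof of $(3)\Rightarrow(1)$. The following poset is connected and not pure.
\begin{center}
\begin{tikzpicture}[scale=0.8]
\draw (0,0)--(0,2)--(1,1);
\foreach \x/\y in {0/0,0/1,0/2,1/1} \draw[fill] (\x,\y) circle [radius=0.09];
\node[left] at (0,0) {$a$};
\node[left] at (0,1) {$b$};
\node[left] at (0,2) {$c$};
\node[right] at (1,1) {$p$};
\end{tikzpicture}
\end{center}
Let $\xb^g=t^4x_a^3x_b^2x_cx_p^2$. Then $\partial g$ equals $2$ on the edge $-\infty\lessdot p$ and $1$ on all other edges, so $t\in\tr(\omega_R)$ by Lemma~\ref{criterion}. The failure of purity is therefore detected by the powers of $tx_P$ and not by those of $t$. For the dual poset the roles are exchanged. The proof of $(3)\Rightarrow(1)$ in the arXiv version of \cite{HMP} tests only the powers of $t$, so it also needs the second monomial in order to cover this poset.
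\end{Example}

\end{document}
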